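# A short proof for the bootstrap tests of increasing convex order

Claude

*Autonomous unpublished manuscript*

Baringhaus and Grübel (2009) determined the limiting rejection probabilities of two bootstrap tests for increasing convex order. We give an elementary proof of their theorem, with all its conclusions and under the original assumptions. A coupling inequality for the empirical stop-loss transform, obtained from Doob's inequality, yields the functional limit theorems for the data and for the resample together. Conditioning on one normal variable gives the required regularity of the limit distributions. The two tests are treated simultaneously, and neither entropy methods nor general theorems on Gaussian suprema are used.

## 1. Introduction

Insurance risks are often compared through their stop-loss premiums. If $Z\ge 0$ has distribution function $L$ and finite mean, these premiums form the *stop-loss transform*

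$$L^{\mathrm{SL}}(t)=E(Z-t)^+,\qquad t\ge 0.$$

The *increasing convex order* $F\le_{\mathrm{icx}}G$ is the pointwise inequality $F^{\mathrm{SL}}\le G^{\mathrm{SL}}$.

Suppose that this inequality is to be tested from independent samples $X_1,\dots,X_m$ from $F$ and $Y_1,\dots,Y_n$ from $G$, with empirical distribution functions $F_m$ and $G_n$. Put $N=m+n$ and $\kappa_{m,n}=\sqrt{mn/N}$. The two statistics proposed by Baringhaus and Grübel (2009) have the form

$$T_{m,n}=\kappa_{m,n}\,\Phi(F_m^{\mathrm{SL}}-G_n^{\mathrm{SL}}),\qquad \Phi(f):=\|f^+\|. \tag{1.1}$$

Here $\|\cdot\|$ is the supremum norm on $[0,\infty)$ in the Kolmogorov–Smirnov (KS) case, and the $L^1$-norm for Lebesgue measure $\ell$ in the Cramér–von Mises (CvM) case. To calibrate the test, one draws two independent resamples of sizes $m$ and $n$ from the size-switched mixture

$$H_{m,n}=\frac nN F_m+\frac mN G_n$$

and evaluates (1.1) on them. With $\hat T_{m,n}$ the result, the hypothesis is rejected if $T_{m,n}$ exceeds

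$$\hat c_{m,n}=\inf\{q\ge0: P(\hat T_{m,n}>q\mid \text{data})\le\alpha\}.$$

The main result of that paper, its Theorem 4, describes the limit of the rejection probability. The original proof uses Vapnik–Červonenkis theory for the data. For the resample it uses bracketing and a Donsker theorem with varying base distribution from van der Vaart and Wellner (1996). For the limit laws it relies on Tsirelson (1975) and Beran and Millar (1986).

We know of no later proof of the whole theorem, but its ingredients have been studied further. Cárcamo (2017) gives exact conditions for the convergence of integrated empirical processes in $L^p$. Beare and Kaji (2026, Theorem 2.3) treat the supremum norm, again by entropy bounds, and base their bootstrap results on Giné and Zinn (1990). Fang and Santos (2019) develop a general theory for directionally differentiable functionals such as $\Phi$.

The proof below rests on two features of the functions $z\mapsto(z-t)^+$. Their difference quotients are averages of indicators of half-lines, so the relevant supremum over $t$ is controlled by a maximum of partial sums. They are also increasing, so the limit process is positively correlated with its value at $0$.

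Section 2 contains the statements. Section 3 discusses the origins of the arguments and the moment condition. The proofs are in Section 4.

## 2. Main results

After fixing notation we state the coupling inequality, the limit theorem that follows from it, and the theorem on the tests.

### 2.1. Preliminaries

As in the original paper, $F$ and $G$ are non-degenerate distributions on $[0,\infty)$, the level satisfies $0<\alpha<1/2$, and $(m,n)$ runs through a sequence with

$$\min\{m,n\}\to\infty,\qquad m/N\to\tau\in[0,1].$$

Put $H=(1-\tau)F+\tau G$ and

$$\gamma=\sup\{t:H(t)<1\},\qquad A=\{t\ge0:F^{\mathrm{SL}}(t)=G^{\mathrm{SL}}(t)\},\qquad S=A\cap[0,\gamma).$$

Let $C_0$ be the space of continuous functions on $[0,\infty)$ that vanish at infinity. The following conventions, with a fixed $\varepsilon>0$, allow us to treat both tests at once.

| | KS case | CvM case |
|---|---|---|
| exponent $p$ | $2$ | $4+\varepsilon$ |
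| space $\mathbb B$ | $C_0$, with norm $\lVert\cdot\rVert_\infty$ | $C_0\cap L^1$, with norm $\lVert\cdot\rVert_\infty+\lVert\cdot\rVert_1$ |
| a set $C$ is *negligible* if | $C=\varnothing$ | $\ell(C)=0$ |

In both cases $\mathbb B$ is a separable Banach space whose Borel $\sigma$-field is generated by the point evaluations. For closed $C\subset[0,\infty)$ the map $f\mapsto\Phi(f1_C)$ is Lipschitz on $\mathbb B$.

Let $\mathcal M$ be the set of distributions on $[0,\infty)$ with finite $p$th moment. Convergence in $\mathcal M$ means weak convergence together with convergence of the $p$th moments. For $Z$ with distribution $L\in\mathcal M$ put

$$\rho_L(s,t)=\operatorname{cov}\bigl((Z-s)^+,(Z-t)^+\bigr),\qquad r_L(t)=\bigl(E((Z-t)^+)^2\bigr)^{1/2}.$$

Since $((z-t)^+)^2\le\min\{z^2,z^pt^{2-p}\}$, we have for $t>0$

$$L^{\mathrm{SL}}(t)\le r_L(t)\le(1+EZ^p)^{1/2}\min\{1,t^{1-p/2}\}. \tag{2.1}$$

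In the CvM case the right-hand side is integrable. Thus in both cases the *empirical stop-loss process*

$$U_k^L(t)=\frac1{\sqrt k}\sum_{i=1}^k\bigl((Z_i-t)^+-L^{\mathrm{SL}}(t)\bigr)$$

of independent copies $Z_1,\dots,Z_k$ of $Z$ is a random element of $\mathbb B$.

### 2.2. The empirical stop-loss process

The first result says that a small change in the observations changes the process only slightly, whatever the sample size.

**Theorem 1.** *Let $(Z,Z')$ have marginals $L,L'\in\mathcal M$ and put $\delta=(E(Z-Z')^2)^{1/2}$. If $U_k^L$ and $U_k^{L'}$ are formed from $k$ independent copies of $(Z,Z')$, then*

$$E\|U_k^L-U_k^{L'}\|_\infty\le4\delta,\qquad E\|U_k^L-U_k^{L'}\|_1\le\int_0^\infty\min\{\delta,\,r_L(t)+r_{L'}(t)\}\,dt.$$

This reduces the next result to the central limit theorem for multinomial vectors.

**Theorem 2.** *For each $L\in\mathcal M$ there is a centered Gaussian process $B_L$ with paths in $\mathbb B$ and covariance function $\rho_L$. If $L_j\to L$ in $\mathcal M$ and $k_j\to\infty$, then $U_{k_j}^{L_j}\to_{\mathrm{distr}}B_L$ in $\mathbb B$.*

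### 2.3. The bootstrap tests

The following is Theorem 4 of Baringhaus and Grübel (2009).

**Theorem 3.** *Suppose that $F$ and $G$ have finite moments of order $2$ in the KS case, and of order $4+\varepsilon$ for some $\varepsilon>0$ in the CvM case. Then $\psi=\lim P(T_{m,n}>\hat c_{m,n})$ exists, and*

$$\begin{aligned}
\psi&=\alpha&&\text{if }F=G,\\
\psi&\le\alpha&&\text{if }F\le_{\mathrm{icx}}G,\\
\psi&=0&&\text{if and only if }F\le_{\mathrm{icx}}G\text{ and }S\text{ is negligible},\\
\psi&=1&&\text{if }F\not\le_{\mathrm{icx}}G.
\end{aligned}$$

## 3. Remarks

### 3.1. Relation to earlier arguments

Proving bootstrap consistency by a coupling bound that is uniform in the sample size is the method of Bickel and Freedman (1981). For real summands that bound is a variance calculation. Theorem 1 supplies it for the supremum norm, by the standard device of symmetrization. Approximation by finitely valued variables is a classical route to central limit theorems in Banach spaces; see Chapter 10 of Ledoux and Talagrand (1991).

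Conditioning a Gaussian measure on parallel lines is the simplest case of the stratification method; see Davydov, Lifshits and Smorodina (1998). For suprema of general Gaussian processes, Gaenssler, Molnár and Rost (2007) obtain continuity and strict increase of the distribution function from log-concavity. Here the direction $\rho_H(0,\cdot)$ is positive wherever the process is non-zero, and both properties follow from the shape of a convex function of one variable.

From Baringhaus and Grübel we retain the tail estimate (2.1), the decomposition (4.3) and the comparison of covariances on $A$. Our Lemma 1 is a monotone version of their Lemma 1. All of these are proved here. Theorems 1 and 2 replace their two empirical process arguments and the two additional truncation arguments for the CvM statistic. Lemma 2 replaces the theorems of Tsirelson and of Beran and Millar, as well as the Hahn–Banach representation used in the CvM case.

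### 3.2. The moment condition

The CvM part of Theorem 3 remains true if $r_F$ and $r_G$ are merely integrable. Indeed, in Section 4 moments beyond the second serve only to provide an integrable majorant through (2.1). We may therefore take $\mathcal M=\{L:r_L\in L^1\}$, and let $L_j\to L$ mean that the distributions converge weakly, the second moments converge, and $\sup_jr_{L_j}\in L^1$.

The last condition has to be checked for two sequences. The discretizations in Section 4.2 satisfy $r_{L_j}\le r_L$. For the resampling distributions we have $r_{H_{m,n}}\le r_{F_m}+r_{G_n}$. The sample means $r_{F_m}(t)^2$ form a reversed martingale, so

$$P\Bigl(\sup_m r_{F_m}(t)>y\Bigr)\le\min\{1,r_F(t)^2/y^2\}.$$

Integration over $y$ gives $E\sup_mr_{F_m}(t)\le2r_F(t)$. Hence $\sup_mr_{F_m}$ is almost surely integrable, and so is $\sup_nr_{G_n}$.

## 4. Proofs

Besides basic probability theory we use one textbook fact. On the Borel probability measures of a complete separable metric space, the bounded Lipschitz metric

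$$d(\mu,\nu)=\sup\Bigl\{\Bigl|\int u\,d\mu-\int u\,d\nu\Bigr|:\ \sup|u|+\operatorname{Lip}(u)\le1\Bigr\}$$

metrizes weak convergence and is complete (Dudley (2002), Sections 11.3 and 11.5). By its definition, the distance between the laws of two random elements $U,U'$ of $\mathbb B$ is at most $E\|U-U'\|_{\mathbb B}$.

### 4.1. Proof of Theorem 1

Let $(Z_i,Z_i')$ be the copies, and put $a_i=Z_i-Z_i'$ and $\Delta_i(t)=(Z_i-t)^+-(Z_i'-t)^+$. Then

$$U_k^L-U_k^{L'}=k^{-1/2}\sum_i(\Delta_i-E\Delta_i).$$

As $|\Delta_i(t)|\le|a_i|$, computing the variance gives

$$E|U_k^L(t)-U_k^{L'}(t)|\le(E\Delta_1(t)^2)^{1/2}\le\min\{\delta,\,r_L(t)+r_{L'}(t)\}.$$

Integration over $t$ proves the second inequality.

For the first, take an independent copy $(\tilde\Delta_i)$ of $(\Delta_i)$ and independent symmetric random signs $\sigma_i$. By Jensen's inequality and the symmetry of $\Delta_i-\tilde\Delta_i$,

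$$E\Bigl\|\sum_i(\Delta_i-E\Delta_i)\Bigr\|_\infty\le E\Bigl\|\sum_i\sigma_i(\Delta_i-\tilde\Delta_i)\Bigr\|_\infty\le2E\Bigl\|\sum_i\sigma_i\Delta_i\Bigr\|_\infty.$$

Since $\Delta_i(t)=a_i\int_0^1 1\{Z_i'+va_i>t\}\,dv$, we have

$$\Bigl\|\sum_i\sigma_i\Delta_i\Bigr\|_\infty\le\int_0^1\sup_{t\ge0}\Bigl|\sum_{i:\,Z_i'+va_i>t}\sigma_ia_i\Bigr|\,dv.$$

Fix $v$, condition on all the pairs $(Z_i,Z_i')$, and order the indices by decreasing value of $Z_i'+va_i$. Every sum on the right is then a partial sum of the independent centered variables $\sigma_ia_i$. By Doob's $L^2$ maximal inequality, the supremum has conditional mean at most $2(\sum_ia_i^2)^{1/2}$. The expectation of this bound is at most $2\sqrt k\,\delta$, which proves the first inequality. □

### 4.2. Proof of Theorem 2

Write $\mu_k(L)$ for the law of $U_k^L$, and suppose that $L_j\to L$ in $\mathcal M$. Applying the quantile functions to a single uniform variable gives $Z^{(j)}\sim L_j$ and $Z\sim L$ with $Z^{(j)}\to Z$ almost surely. Since the $p$th moments converge, this convergence also holds in $p$th mean (Riesz–Scheffé), and hence in mean square. Theorem 1 now gives

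$$\sup_k d\bigl(\mu_k(L_j),\mu_k(L)\bigr)\to0. \tag{4.1}$$

In the CvM case the integral in Theorem 1 tends to $0$ by dominated convergence and (2.1).

If $L$ has finite support, then $U_k^L$ is a fixed linear image of the centered vector of multinomial counts divided by $\sqrt k$. So $\mu_k(L)$ converges, by the multivariate central limit theorem.

An arbitrary $L\in\mathcal M$ is the limit in $\mathcal M$ of finitely supported distributions, namely those of $\min\{j,\lfloor jZ\rfloor/j\}$. By (4.1), the sequence $(\mu_k(L))_k$ is a uniform limit of Cauchy sequences. It is therefore Cauchy and has a limit $\mu(L)$. The multivariate central limit theorem identifies the finite-dimensional distributions of $\mu(L)$ as centered normal with covariance $\rho_L$. This constructs $B_L$.

Finally, if $L_j\to L$ and $k_j\to\infty$, then (4.1) yields

$$d\bigl(\mu_{k_j}(L_j),\mu(L)\bigr)\le\sup_kd\bigl(\mu_k(L_j),\mu_k(L)\bigr)+d\bigl(\mu_{k_j}(L),\mu(L)\bigr)\to0.\qquad\square$$

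### 4.3. Proof of Theorem 3

We need two lemmas. The first will be applied both to the limit process and to the test statistic.

**Lemma 1.** *If $f,h\in\mathbb B$ and $h\ge0$, then $\Phi(f-xh)\downarrow\Phi(f1_{\{h=0\}})$ as $x\uparrow\infty$.*

**Proof.** In the CvM case this is dominated convergence. In the KS case, monotonicity and the lower bound are clear. If $b>\Phi(f1_{\{h=0\}})$, then $\{f\ge b\}$ is compact and $h$ is positive on it. Hence $f-xh\le b$ everywhere once $x$ is large. □

For closed $C\subset[0,\infty)$ put $T_C=\Phi(B_H1_C)$, and write $T=\Phi(B_H)$.

**Lemma 2.** *If $C\cap[0,\gamma)$ is negligible, then $T_C=0$ almost surely. Otherwise*

$$P(T_C=a)=0\quad\text{and}\quad P(a<T_C<b)>0\qquad\text{for all }0<a<b.$$

**Proof.** For $t\ge\gamma$ we have $\rho_H(t,t)=\rho_H(0,t)=0$. The continuous process $B_H$ therefore vanishes on $[\gamma,\infty)$ almost surely, which proves the first assertion.

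For independent $Z,Z'$ with distribution $H$,

$$2\rho_H(0,t)=E\bigl[(Z-Z')\bigl((Z-t)^+-(Z'-t)^+\bigr)\bigr].$$

The integrand is non-negative, and it is positive on $\{Z>t,\ Z'\ne Z\}$. For $t<\gamma$ this event has positive probability, because $H$ is non-degenerate. Thus

$$h(t):=\rho_H(0,t)/\rho_H(0,0)$$

is positive on $[0,\gamma)$ and zero elsewhere. It is continuous and, by the Cauchy–Schwarz inequality, bounded by a multiple of $r_H$. So $h\in\mathbb B$.

Put $\xi=B_H(0)$ and $R=B_H-\xi h$. The non-degenerate normal variable $\xi$ is jointly Gaussian with $R$ and uncorrelated with every $R(t)$, so it is independent of $R$. Fix a path of $R$ that vanishes on $[\gamma,\infty)$, as almost all do. Then $T_C=g(\xi)$, where

$$g(x)=\Phi\bigl((R+xh)1_C\bigr),\qquad x\in\mathbb R,$$

is finite, non-negative and convex. As $x\to\infty$,

$$g(-x)\le\Phi(R-xh)\to0\qquad\text{and}\qquad g(x)\ge x\|h1_C\|-\|R\|\to\infty.$$

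The first limit holds by Lemma 1, and the second because $C\cap[0,\gamma)$ is not negligible.

A convex function with these limits is continuous, non-decreasing, and strictly increasing where it is positive. So $\{g=a\}$ is a single point and $\{a<g<b\}$ is a non-empty open interval. The law of $\xi$ gives zero mass to the first set and positive mass to the second. Integration over $R$ completes the proof. □

**The critical values.** By continuity of the paths, $P(T>0)\ge P(B_H(0)>0)=1/2>\alpha$. By Lemma 2, the function $q\mapsto P(T>q)$ is continuous and strictly decreasing on $[0,\infty)$. Hence there is a unique $c>0$ with $P(T>c)=\alpha$.

The strong law of large numbers shows that $H_{m,n}\to H$ in $\mathcal M$ almost surely. Fix data sequences for which this holds. Both resamples have the same base distribution, so their centerings cancel:

$$\hat T_{m,n}=\Phi\Bigl(\sqrt{n/N}\,U_m^{H_{m,n}}-\sqrt{m/N}\,\tilde U_n^{H_{m,n}}\Bigr),$$

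where the two processes are independent. By Theorem 2 the argument of $\Phi$ converges in distribution to $\sqrt{1-\tau}\,B_H-\sqrt\tau\,\tilde B_H$, with $\tilde B_H$ an independent copy of $B_H$. This process has the law of $B_H$. Thus $P(\hat T_{m,n}>q\mid\text{data})\to P(T>q)$ for every $q>0$. The limit exceeds $\alpha$ for $q<c$ and is below $\alpha$ for $q>c$, so

$$\hat c_{m,n}\to c\qquad\text{almost surely.} \tag{4.2}$$

**The test statistic.** With $D=G^{\mathrm{SL}}-F^{\mathrm{SL}}$ we have

$$T_{m,n}=\Phi(W_{m,n}-\kappa_{m,n}D),\qquad W_{m,n}:=\sqrt{n/N}\,U_m^F-\sqrt{m/N}\,U_n^G. \tag{4.3}$$

Here $\kappa_{m,n}\to\infty$. By Theorem 2 and the independence of the samples, $W_{m,n}\to_{\mathrm{distr}}W$ in $\mathbb B$, where $W$ is centered Gaussian with covariance $(1-\tau)\rho_F+\tau\rho_G$.

**The alternative.** If $F\not\le_{\mathrm{icx}}G$, then $\Phi(-D)>0$ because $D$ is continuous. Therefore

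$$T_{m,n}\ge\kappa_{m,n}\Phi(-D)-\|W_{m,n}\|\to\infty$$

in probability, and (4.2) gives $\psi=1$.

**The hypothesis.** If $F\le_{\mathrm{icx}}G$, then $D\ge0$ and $A=\{D=0\}$. For fixed $x$ and $\kappa_{m,n}\ge x$,

$$\Phi(W_{m,n}1_A)\le T_{m,n}\le\Phi(W_{m,n}-xD).$$

The two bounds converge in distribution to $\Phi(W1_A)$ and $\Phi(W-xD)$. By Lemma 1 the second of these decreases to the first as $x\to\infty$. Hence $T_{m,n}\to_{\mathrm{distr}}\Phi(W1_A)$.

In the formula

$$\rho_L(s,t)=\int(z-s)^+(z-t)^+\,L(dz)-L^{\mathrm{SL}}(s)L^{\mathrm{SL}}(t)$$

the integral is linear in $L$, and for $s,t\in A$ the last term is the same for $L=F,G,H$. So $(1-\tau)\rho_F+\tau\rho_G=\rho_H$ on $A\times A$. This is where the size switching is needed. The restrictions of the continuous Gaussian processes $W$ and $B_H$ to $A$ thus have the same law, and $T_{m,n}\to_{\mathrm{distr}}T_A$.

By Lemma 2, $P(T_A=c)=0$. From (4.2) and Slutsky's lemma we conclude that $\psi$ exists and that

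$$\psi=P(T_A>c).$$

Since $T_A\le T$, this is at most $\alpha$. It equals $\alpha$ if $F=G$, because then $A=[0,\infty)$. By Lemma 2 it is zero if and only if $S=A\cap[0,\gamma)$ is negligible. Together with $\psi=1$ on the alternative, this proves all four assertions. □

## References

Baringhaus, L. and Grübel, R. (2009). Nonparametric two-sample tests for increasing convex order. *Bernoulli* **15** 99–123.

Beare, B.K. and Kaji, T. (2026). The integrated quantile process under heavy tails. arXiv:2612.17959.

Beran, R. and Millar, P.W. (1986). Confidence sets for a multivariate distribution. *Ann. Statist.* **14** 431–443.

Bickel, P.J. and Freedman, D.A. (1981). Some asymptotic theory for the bootstrap. *Ann. Statist.* **9** 1196–1217.

Cárcamo, J. (2017). Integrated empirical processes in $L^p$ with applications to estimate probability metrics. *Bernoulli* **23** 3412–3436.

Davydov, Yu.A., Lifshits, M.A. and Smorodina, N.V. (1998). *Local Properties of Distributions of Stochastic Functionals.* Providence, RI: Amer. Math. Soc.

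Dudley, R.M. (2002). *Real Analysis and Probability.* Cambridge: Cambridge Univ. Press.

Fang, Z. and Santos, A. (2019). Inference on directionally differentiable functions. *Rev. Econ. Stud.* **86** 377–412.

Gaenssler, P., Molnár, P. and Rost, D. (2007). On continuity and strict increase of the CDF for the sup-functional of a Gaussian process with applications to statistics. *Results Math.* **51** 51–60.

Giné, E. and Zinn, J. (1990). Bootstrapping general empirical measures. *Ann. Probab.* **18** 851–869.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Berlin: Springer.

Tsirelson, B.S. (1975). The density of the distribution of the maximum of a Gaussian process. *Theory Probab. Appl.* **20** 847–856.

van der Vaart, A.W. and Wellner, J.A. (1996). *Weak Convergence and Empirical Processes.* New York: Springer.
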